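\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\title{Almost All Cyclotomic Generating Functions\\ Are Log-Concave and Asymptotically Normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
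Many combinatorial statistics have generating functions whose nonzero roots are roots of unity. Billey and Swanson call these \textbf{cyclotomic generating functions} (CGFs), and show that they are ``generically'' asymptotically normal, in the sense that two conditions on the rational form suffice. We sharpen this theorem in two ways. For individual CGFs, we give a necessary and sufficient condition on the numerator alone, the optimal exponent in the fourth-cumulant Berry--Esseen bound, and the exact order of the error in the unimodal case. We then prove genericity in the literal sense. Almost all CGFs of degree $n$ are log-concave and satisfy a local limit theorem, and the proportion that are far from normal is $\exp(-\Theta(n^{1/4}/\log\log n))$. More precisely, the standardized distribution of a random CGF satisfies a large deviation principle with an explicit rate function. We also determine the growth of the unimodal and log-concave CGF monoids, solving a problem of Billey and Swanson.
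\end{abstract}

\section{Introduction}

The $q$-binomial coefficients, the $q$-hook length formulas, and MacMahon's generating function for plane partitions in a box are all quotients of the \textbf{$q$-integers} $[a]_q=(1-q^a)/(1-q)$. Following Billey--Swanson \cite{BS}, a \textbf{basic cyclotomic generating function} is a polynomial with nonnegative coefficients of the form
\begin{equation}\label{eq:rational}
f(q)=\prod_{a\in\mathbf a}[a]_q\Big/\prod_{b\in\mathbf b}[b]_q,
\end{equation}
where $\mathbf a,\mathbf b$ are multisets of positive integers of equal size. The form is \textbf{reduced} if they are disjoint. Every CGF is a monomial times a basic one, so we consider only basic CGFs. They form a monoid $\Phi^+$, which lies in the monoid $\Phi^\pm$ of all products of cyclotomic polynomials. It contains the monoids $\Phi^{\rm uni}$ of unimodal CGFs and $\Phi^{\rm lcc}$ of log-concave CGFs without internal zeros. A subscript $n$ on these monoids selects the elements of degree $n$.

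A nonconstant $f\in\Phi^+$ defines a random variable $\cX$ by $\bE[q^{\cX}]=f(q)/f(1)$. Let $\sigma^2$ be its variance, $\kappa_4$ its fourth cumulant, and $F$ the distribution function of its standardization $\cX^*$. Let $N$ be the standard normal distribution function, and put
\[
\eta=|\kappa_4|/\sigma^4,\qquad \Delta=\sup_x|F(x)-N(x)|.
\]
A sequence of CGFs is \textbf{asymptotically normal} if $\Delta\to0$. Our starting point is the following extension of a result of Diaconis \cite{Dia}.

\begin{theorem}[Billey--Swanson \cite{BS}]\label{thm:BS}
A sequence of CGFs \eqref{eq:rational} with all $a\ge2$ is asymptotically normal if
\[
\limsup\frac{\sum(b^2-1)}{\sum(a^2-1)}<1
\qquad\text{and}\qquad
\sum\Big(\frac a{\max\mathbf a}\Big)^4\to\infty.
\]
\end{theorem}

Hwang--Zacharovas \cite{HZ} had shown that asymptotic normality is equivalent to $\eta\to0$. Michelen--Sahasrabudhe \cite{MS} proved a general bound which gives $\Delta\ll\max\mathbf a/\sigma$; see also Heerten--Sambale--Th\"ale \cite{HST}. Redno\ss--Th\"ale \cite{RT} proved $\Delta\ll\eta^{1/4}$, and Th\"ale--Tuchel \cite{TT} recently obtained finer asymptotics for numerators with a smooth profile. Our first theorem concerns the same questions. Its implied constants are absolute.

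\begin{theorem}\label{thm:every}
Let $f\in\Phi^+$ be nonconstant.
\begin{enumerate}[(i)]
\item In reduced form, $\sum b^2\le\frac37\sum a^2$, $\ \sigma^2\asymp\sum a^2$, and $\eta\asymp\sum a^4/(\sum a^2)^2$. A sequence of CGFs in reduced form is asymptotically normal if and only if
\[
\sum\Big(\frac a{\max\mathbf a}\Big)^2\to\infty.
\]
\item We have $\eta+1/\sigma\ll\Delta\ll\sqrt\eta$.
\item If $f$ is unimodal, then $\Delta\asymp\eta+1/\sigma$.
\end{enumerate}
\end{theorem}

The hypotheses of Theorem~\ref{thm:BS} force $\eta\to0$ by \eqref{eq:cum} below, so (ii) contains that theorem. The exponent $1/2$ is optimal, as $(1+q)^n$ shows. By (i) we have $\sqrt\eta\ll\max\mathbf a/\sigma$, so (ii) improves both earlier bounds.

\begin{example}
The polynomials $[M]_q(1+q)^{M^3}$ fail the second hypothesis of Theorem~\ref{thm:BS}. The earlier bounds give $\Delta\ll M^{-1/2}$, while (iii) gives $\Delta\asymp M^{-3/2}$.

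For plane partitions in an $x\times y\times z$ box with $x\le y\le z$, the generating function $\prod_{i\le x,j\le y}[i+j+z-1]_q/[i+j-1]_q$ is unimodal \cite{Sta}. Here $\sigma^2\asymp xyz^2$ and $|\kappa_4|\asymp xyz^4$. Hence $\Delta\asymp1/(xy)$, the square of the bound recorded in \cite{BS}.
\end{example}

No criterion of this kind says how many CGFs satisfy it. The obstacle is that it is hard to tell which products of cyclotomic polynomials have nonnegative coefficients; see \cite{GLY} for recent sufficient conditions. Our main results resolve this asymptotically. Let $\cP_n$ be the set of products $\prod_{k\ge2}\Phi_k^{m_k}$ of degree $n$, so that $\Phi_n^+\subset\cP_n$. Define a product over primes by
\begin{equation}\label{eq:B}
B(w)=\prod_pB_p(w),\qquad
B_p(w)=\frac1p\Big(\frac p{p-1}\Big)^w+\Big(1-\frac1p\Big)\frac{1-(p-1)^{-w}}{1-p^{-w}}.
\end{equation}
In particular, $B(1)=1$ and $B(2)=105\zeta(3)/4\pi^2$.

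\begin{theorem}\label{thm:almost}
There is a constant $0<\varrho<1$ such that, as $n\to\infty$,
\begin{equation}\label{eq:count}
|\Phi_n^{\rm lcc}|\sim|\Phi_n^{\rm uni}|\sim|\Phi_n^+|\sim\varrho\,|\cP_n|\sim\varrho\sqrt{B(2)/n}\;|\Phi_n^\pm|.
\end{equation}
Let $\lambda=\frac3{10}B(5)B(2)^{1/2}B(3)^{-2}$. For all but $o(|\Phi_n^+|)$ elements of $\Phi_n^+$ we have, uniformly in $x\in\mathbb R$ and $j\in\mathbb Z$,
\begin{align}
F(x)&=N(x)+\frac\lambda{\sqrt n}(x^3-3x)N'(x)+o(n^{-1/2}),\label{eq:edge}\\
\sigma\,\bP(\cX=j)&=\Big(1-\frac\lambda{\sqrt n}(y^4-6y^2+3)\Big)N'(y)+o(n^{-1/2}),\qquad y=\frac{j-n/2}\sigma.\label{eq:local}
\end{align}
\end{theorem}

Boyd--Montgomery \cite{BM} found the asymptotics of $|\Phi_n^\pm|$, and in particular showed that $\log|\Phi_n^\pm|\sim\sqrt{105\zeta(3)n}/\pi$. Thus \eqref{eq:count} solves the problem, posed in \cite[\S6.1]{BS}, of finding the growth rates of $|\Phi_n^{\rm lcc}|$ and $|\Phi_n^{\rm uni}|$. Small degrees give little hint of the answer: only $799$ of the $2937$ CGFs of degree $18$ lie in $\Phi^{\rm lcc}$ \cite{BS}.

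Finally, we count the exceptions according to their shape. Suppose a probability measure $\nu$ has characteristic function
\begin{equation}\label{eq:LP}
e^{-vx^2/2}\prod_j\Big(1-\frac{x^2}{z_j^2}\Big),\qquad v+2\sum_jz_j^{-2}=1,
\end{equation}
for some $v>0$ and some finite or infinite list of $z_j>0$. Set
\[
I(\nu)=\frac{C_*}{\sqrt v}\sum_j\frac1{z_j},\qquad
C_*=2\pi e^{-\gamma}\Big(\frac{B(3)}6\Big)^{1/2}B(2)^{-1/4},
\]
where $\gamma$ is Euler's constant. For all other $\nu$, set $I(\nu)=\infty$. Only the standard normal law has $I=0$.

\begin{theorem}\label{thm:ldp}
Let $\pi_n(\mathcal A)$ be the proportion of $f\in\Phi_n^+$ for which the law of $\cX^*$ lies in $\mathcal A$, and let $b_n=n^{1/4}/\log\log n$. For every Borel set $\mathcal A$ of probability measures in the L\'evy metric,
\[
-\inf_{\mathcal A^\circ}I\le\liminf\frac{\log\pi_n(\mathcal A)}{b_n}
\le\limsup\frac{\log\pi_n(\mathcal A)}{b_n}\le-\inf_{\overline{\mathcal A}}I.
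\]
\end{theorem}

\begin{corollary}\label{cor:exc}
For fixed $0<\delta<4/3$, the proportion of $\Phi_n^+$ with $\eta\ge\delta$ is
\[
\exp\Big(-(C_*+o(1))\big(\sqrt{12/\delta}-2\big)^{-1/2}b_n\Big).
\]
For each sufficiently small fixed $\delta>0$, the proportion with $\Delta\ge\delta$ is $\exp(-\Theta(b_n))$.
\end{corollary}

To prove these results we use Fristedt's conditioning method for random partitions \cite{Fri}. It shows that a random element of $\cP_n$ resembles a large power of a random analytic function. For powers of a fixed function, positivity of coefficients is governed by the inequality $|f(z)|\le f(|z|)$, as in De Angelis \cite{DeA} and Bergweiler--Eremenko \cite{BE}. Our saddle point argument follows these papers, Hayman \cite{Hay}, and the log-concavity argument of Odlyzko--Richmond \cite{OR}. The main new work is to prove the inequality near the unit circle, where the roots accumulate.

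Section~\ref{sec:back} collects background, and Section~\ref{sec:asym} proves Theorem~\ref{thm:every}. Sections~\ref{sec:arith}, \ref{sec:prob} and \ref{sec:anal} treat the mean logarithm, the fluctuations, and the coefficients of a random element of $\cP_n$. Section~\ref{sec:monoid} completes the remaining proofs and lists open problems.

\section{Background}\label{sec:back}

\subsection{Cyclotomic polynomials}

We write $\Phi_k(z)=\prod_{d\mid k}(1-z^d)^{\mu(k/d)}$, so that $\Phi_1=1-z$. Let $J_p(k)=\sum_{d\mid k}\mu(k/d)d^p$ be \textbf{Jordan's totient}, so that $J_1=\varphi$. Logarithms of polynomials on the unit disk are chosen to vanish at $0$. The divisor bound gives
\begin{equation}\label{eq:logPhi}
|\log\Phi_k(z)|\ll_\eps k^\eps\log\frac1{1-|z|}.
\end{equation}
We use three classical estimates \cite[Ch.~2]{MV}:
\begin{equation}\label{eq:phi}
\sum_{k\le x}\Big(\frac k{\varphi(k)}\Big)^A\ll_Ax,\qquad
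\prod_{p\le x}\Big(1-\frac1p\Big)\sim\frac{e^{-\gamma}}{\log x},\qquad
\liminf\frac{\varphi(k)\log\log k}k=e^{-\gamma}.
\end{equation}
The first lets us replace $\varphi(k)$ by $k$ when bounding sums of powers over dyadic ranges, which we do without comment.

\subsection{Zeros and cumulants}

For $f=\prod\Phi_k^{m_k}\in\cP_n$, let $T(f)$ be the multiset of $\tau>0$ with $f(e^{i\tau})=0$. Thus $T(\Phi_k)=\{2\pi a/k:a\ge1,\ \gcd(a,k)=1\}$. Since $f$ is palindromic, Hadamard's factorization gives, as in \cite{New,HZ},
\begin{equation}\label{eq:R}
R_f(s):=e^{ns/2}\frac{f(e^{-s})}{f(1)}=\prod_{\tau\in T(f)}\Big(1+\frac{s^2}{\tau^2}\Big).
\end{equation}
Put $S_p=\sum\tau^{-p}$. Expanding $\log R_f$ at $0$ gives
\begin{equation}\label{eq:cum}
\begin{aligned}
\sigma^2&=2S_2=\tfrac1{12}\textstyle\sum m_kJ_2(k)=\tfrac1{12}\big(\sum a^2-\sum b^2\big),\\
-\kappa_4&=12S_4=\tfrac1{120}\textstyle\sum m_kJ_4(k)=\tfrac1{120}\big(\sum a^4-\sum b^4\big).
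\end{aligned}
\end{equation}
These formulas define $\sigma$ and $\kappa_4$ when $f$ has negative coefficients.

For $s=u+i\theta$ with $u\ge0$,
\[
|\tau^2+s^2|^2=\big(u^2+(\theta-\tau)^2\big)\big(u^2+(\theta+\tau)^2\big)
=(\tau^2+u^2)^2+\theta^2(\theta^2+2u^2-2\tau^2).
\]
The first expression shows that $|R_f(u+i\theta)|$ increases with $u$. The second, together with $\log(1+y)\le y$ and $(1-y)/(1+y)^2\ge1-3y$, gives
\begin{equation}\label{eq:quartic}
\log\frac{|R_f(u+i\theta)|}{R_f(u)}\le-S_2\theta^2+\Big(3u^2+\frac{\theta^2}2\Big)S_4\theta^2.
\end{equation}

We also use \textbf{Esseen's inequality} \cite[\S XVI.3]{Fel}. Let $\phi$ be the characteristic function of $\cX^*$. Let $H$ be the distribution function of a possibly signed even Schwartz density of mass $1$, with Fourier transform $\psi$. Then
\[
\sup|F-H|\ll\int_{-T}^T\frac{|\phi(x)-\psi(x)|}{|x|}\,dx+\frac{\sup|H'|}T\qquad(T>0).
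\]

\section{Asymptotic considerations}\label{sec:asym}

Fix a nonconstant $f\in\Phi_n^+$, so that $\phi(x)=R_f(ix/\sigma)$. The next lemma controls $\phi$ on an interval that may extend far beyond its first zero.

\begin{lemma}\label{lem:cf}
We have $\eta\le2$ and $1/\sigma\le\pi\sqrt\eta$. If $\eta x^4\le3$, then $-\log\phi(x)-x^2/2$ lies between $\eta x^4/24$ and $\eta x^4/12$, and equals $\eta x^4/24+O(\eta^{3/2}x^6)$. For $|x|\le2/\sqrt\eta$,
\[
|\phi(x)|\le e^{-x^2/3},\qquad|\phi(x)-e^{-x^2/2}|\le\eta x^4e^{-x^2/3}.
\]
\end{lemma}

\begin{proof}
The fourth moment of $\cX^*$ is $3-\eta$, and it is at least $1$. The numbers $y=x^2/(\sigma\tau)^2$ have sum $x^2/2$ and sum of squares $\eta x^4/12$. If $\eta x^4\le3$, each is at most $1/2$, and we expand $\log(1-y)$.

By \eqref{eq:quartic}, $\log|\phi(x)|\le-x^2/2+\eta x^4/24$ for all $x$, which gives the first displayed bound. The second follows from the expansion if $\eta x^4\le3$, and from the first bound otherwise. Finally, $|\phi(2\pi\sigma)|=1$ forces $2\pi\sigma>2/\sqrt\eta$.
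\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
We begin with (ii). Esseen's inequality with $T=2/\sqrt\eta$ gives $\Delta\ll\sqrt\eta$. Next, $F$ is constant on an open interval of length $1/\sigma\ll1$ whose closure contains $0$, so $\Delta\gg1/\sigma$. Fix an even Schwartz function $\psi$ whose Fourier transform takes values in $[0,1]$, equals $1$ near $0$, and is supported in $[-1,1]$. Lemma~\ref{lem:cf} and integration by parts give
\[
\eta\ll\int\big(e^{-x^2/2}-\phi(x)\big)\widehat\psi(x)\,dx=2\pi\int\psi\,d(N-F)\ll\Delta.
\]

For (i), the reduced form is obtained by cancellation in $\prod_k\prod_{d\mid k}(1-q^d)^{m_k\mu(k/d)}$. Hence, for $j=2,4$,
\[
\sum a^j+\sum b^j\le\sum_km_kk^j\prod_{p\mid k}(1+p^{-j})
\le\frac{\zeta(j)^2}{\zeta(2j)}\sum_km_kJ_j(k)
=\frac{\zeta(j)^2}{\zeta(2j)}\Big(\sum a^j-\sum b^j\Big).
\]
For $j=2$ the constant is $5/2$. With \eqref{eq:cum}, this proves the three estimates. If $Q=\sum(a/\max\mathbf a)^2$, they give $Q^{-2}\ll\eta\ll Q^{-1}$. Now apply (ii).

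For (iii), put $\eps=\sqrt\eta$. Add to $\cX^*$ an independent uniform variable on $[-1/2\sigma,1/2\sigma]$. The sum has distribution function $\widetilde F$ and an even density $p$ that is nonincreasing on $[0,\infty)$. Its Fourier transform is $\widehat p(x)=\phi(x)\sinc(x/2\sigma)$. We use Khinchin's representation of a unimodal law:
\[
\widetilde F=\int U_{|y|}\,d\nu(y),\qquad d\nu(y)=-y\,dp(y),
\]
where $U_a$ is the distribution function of the uniform law on $[-a,a]$. The measure $\nu$ is nonnegative and has Fourier transform $(x\widehat p(x))'$.

Choose an even Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[-1,1]$ and $\widehat\chi$ supported in $[-1,1]$. Integrating by parts and using Lemma~\ref{lem:cf},
\[
\nu[y-\eps,y+\eps]\le\frac\eps{2\pi}\int(x\widehat p(x))'\,\widehat\chi(\eps x)e^{-ixy}\,dx\ll\eps(\eps+|y|).
\]
For $0<h\le\eps$, the difference $U_a(y+h)-2U_a(y)+U_a(y-h)$ vanishes unless $|a-|y||\le\eps$, and is then $O(\eps/(\eps+|y|))$. So the second differences of $\widetilde F$ with step at most $\eps$ are $O(\eta)$. By subdividing, those with step $v\eps$ are $O((1+|v|)^2\eta)$.

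Let $\psi_\eps(y)=\psi(y/\eps)/\eps$. Since $\psi$ is even and has mass $1$, we obtain $\widetilde F-\widetilde F*\psi_\eps=O(\eta)$ uniformly. The same holds for $N$. Fourier inversion gives
\[
\sup|(\widetilde F-N)*\psi_\eps|\ll\int_{|x|\le1/\eps}\frac{|\widehat p(x)-e^{-x^2/2}|}{|x|}\,dx\ll\eta+\sigma^{-2}\ll\eta.
\]
Thus $\widetilde F-N=O(\eta)$. Since $\bP(\cX\le j)=\widetilde F((j+\frac12-\frac n2)/\sigma)$ for integers $j$, we get $\Delta\ll\eta+1/\sigma$.
\end{proof}

\section{Arithmetic considerations}\label{sec:arith}

In the random model of the next section, $\Phi_k$ has mean multiplicity $\bar m_k=1/(e^{t\varphi(k)}-1)$, where $t>0$ is small. We pass to rational form by putting $\bar e_d=\sum_{j\ge1}\mu(j)\bar m_{jd}$. Then
\begin{equation}\label{eq:invert}
\sum_{k\ge1}\bar m_k\log\Phi_k(z)=\sum_{d\ge1}\bar e_d\log(1-z^d),\qquad
\sum_{k\ge1}\bar m_kJ_p(k)=\sum_{d\ge1}\bar e_dd^p.
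\end{equation}
Define
\[
g(x)=\frac1{2\pi i}\int_{\Re w=2}\Gamma(w)B(w)x^{-w}\,dw\qquad(x>0).
\]

\begin{lemma}\label{lem:mean}
For each $a\ge1/2$, we have $\bar e_d\ll_a(t\varphi(d))^{-a}$ and $g(x)\ll_ax^{-a}$. The latter bound holds uniformly when $B$ is replaced by its partial products. For $w\ge1$ we have $\int_0^\infty g(x)x^{w-1}dx=\Gamma(w)B(w)$. If $W$ is continuous on $(0,\infty)$ and $W(x)\ll x^{-1/4}+x^4$, then
\[
\lim_{t\to0}t\sum_d\bar e_dW(td)=\int_0^\infty g(x)W(x)\,dx.
\]
\end{lemma}

\begin{proof}
The Mellin transform of $1/(e^x-1)$ is $\Gamma(w)\zeta(w)$. Writing $\sum_j\mu(j)\varphi(jd)^{-w}$ as an Euler product gives
\begin{gather*}
\bar e_d=\frac1{2\pi i}\int_{\Re w=2}\Gamma(w)\beta_w(d)(td)^{-w}\,dw,\\
\beta_w(d)=\prod_{p\mid d}\Big(\frac p{p-1}\Big)^w\prod_{p\nmid d}\frac{1-(p-1)^{-w}}{1-p^{-w}}.
\end{gather*}
The first product is $(d/\varphi(d))^w$. In any fixed vertical strip within $\Re w\ge1/2$, the factors of the second product and the factors $B_p(w)$ are $1+O(\min(p^{-1/2},|w|p^{-3/2}))$. Any product of such factors over distinct primes is therefore analytic and bounded by $\exp(O(|w|^{1/2}))$. Since $\Gamma$ decays exponentially, we may move both contours to $\Re w=a$. This proves the bounds, and Mellin inversion gives the integrals of $g$.

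Fix $w$ with $\Re w=2$. The part of $\beta_w(d)$ coming from $p\le y$ is periodic in $d$, with mean $\prod_{p\le y}B_p(w)$. The remaining factor is
\[
\exp\Big(O_w\Big(\frac1y+\sum_{p\mid d,\,p>y}\frac1p\Big)\Big),
\]
and the last sum has mean $O(1/y)$. Both $\beta_w(d)$ and its truncations are $O((d/\varphi(d))^2)$ uniformly in $w$, and this bound has finite mean square. Hence $\beta_w$ has mean value $B(w)$. Partial summation and dominated convergence in $w$ prove the limit for compactly supported $W$. The bounds with $a=1/2$ and $a=6$ control the two tails for general $W$.
\end{proof}

Near $z=1$, the logarithm of a random product will be described by
\[
\Lambda(s)=-\log s+\int_0^\infty g(x)\log(1-e^{-xs})\,dx\qquad(\Re s>0).
\]
The next inequality is the source of positivity. It would be immediate from $g>0$, but our proof does not need the sign of $g$.

\begin{lemma}\label{lem:key}
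There is a constant $0<c_0\le1/3$ such that, for all $u>0$ and real $\theta$,
\[
\Lambda(u)-\Re\Lambda(u+i\theta)\ge c_0\min\Big(\frac{\theta^2}{(1+u)^2},1\Big).
\]
\end{lemma}

\begin{proof}
Let $s=u+i\theta$. Since $\int g=1$, the left side is $\int gW$, where
\begin{equation}\label{eq:W}
W(x)=\log\frac{\int_0^1e^{-xuy}\,dy}{\big|\int_0^1e^{-xsy}\,dy\big|}
=\sum_{a\ge1}\log\frac{1+(xu/2\pi a)^2}{|1+(xs/2\pi a)^2|}.
\end{equation}
The function $W$ is nonnegative and bounded. We first study $\Psi(u,\theta)=\int_0^\infty e^{-x}W(x)\,dx$, and then insert the Euler factors.

\medskip\noindent\textit{Step 1: $\Psi$ is nondecreasing along rays.}
Substituting $\tau=2\pi a/x$ in each term of \eqref{eq:W} gives
\[
\Psi(u,\theta)=\int_0^\infty\log\frac{\tau^2+u^2}{|\tau^2+s^2|}\,\rho(\tau)\,d\tau,\qquad
\rho(\tau)=\frac1{2\pi}\Big(\frac{\pi/\tau}{\sinh(\pi/\tau)}\Big)^2.
\]
The derivative of $\Psi(yu,y\theta)$ at $y=1$ is therefore the integral of $2\rho(\tau)$ against
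\[
\frac{u^2}{\tau^2+u^2}-\Re\frac{s^2}{\tau^2+s^2}
=\frac{\tau^2\theta^2(\tau^2-\theta^2-3u^2)}{(\tau^2+u^2)|\tau^2+s^2|^2}.
\]
This function has integral $\pi u/2-\Re(\pi s/2)=0$. For $\theta\ne0$ it changes sign once, from negative to positive. Since $\rho$ is increasing, the derivative is nonnegative.

\medskip\noindent\textit{Step 2: a lower bound for $\Psi$.}
If $u,x\le1$, the probability density on $[0,1]$ proportional to $e^{-xuy}$ is at least $1/e$. Hence
\[
W(x)\ge e^{-1}\big(1-|\sinc(x\theta/2)|\big)\gg\min(x^2\theta^2,1).
\]
For general $u$, Step 1 now gives
\[
\Psi(u,\theta)\ge\Psi\Big(\frac u{1+u},\frac\theta{1+u}\Big)\gg\min\Big(\frac{\theta^2}{(1+u)^2},1\Big).
\]

\noindent\textit{Step 3: derivative bounds.}
Put $H(y)=\int_0^\infty e^{-xy}W(x)\,dx$ and $\vartheta=y\,d/dy$. By Step 1, $yH(y)=\Psi(u/y,\theta/y)$ is nonincreasing. We claim that
\begin{equation}\label{eq:der}
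|(\vartheta H)(ay)|\le\frac4{ea}H(y)\quad(a\ge2),\qquad
|(\vartheta^kH)(ay)|\le\frac{e\,k!}aH(y)\quad(a\ge e).
\end{equation}
The inequality $xe^{-x}\le(2/e)e^{-x/2}$ gives $|(\vartheta H)(ay)|\le(2/e)H(ay/2)$, which proves the first bound. For the second, note that $\Re e^w\ge1/e$ when $|w|\le1$. This follows from $-\log\cos b\le1-\sqrt{1-b^2}$ on $[0,1]$, which one checks by differentiating. Since $W\ge0$, we get $|H(aye^w)|\le H(ay/e)\le(e/a)H(y)$ on that disk. Cauchy's estimate proves the claim.

\medskip\noindent\textit{Step 4: the Euler factors.}
Let $\mathsf D_a$ replace the argument $y$ of a function by $ay$. It multiplies Mellin transforms by $a^{-w}$. Put $r=p/(p-1)$. The multiplier $B_p(w)$ corresponds to the operator $\mathsf M_p-\mathsf N_p$, where
\[
\mathsf M_p=1-\frac1p+\frac1p\mathsf D_{1/r},\qquad
\mathsf N_p=\Big(1-\frac1p\Big)(\mathsf D_{1/r}-1)\sum_{j\ge1}\mathsf D_{p^j}.
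\]
Also $B_2(w)=2^{w-1}$ corresponds to $\frac12\mathsf D_{1/2}$. Apply finitely many of these commuting operators to $e^{-x}$ and integrate against $W$. The series converge absolutely because $H(y)\ll1/y$. By Lemma~\ref{lem:mean} and dominated convergence,
\begin{equation}\label{eq:oplimit}
\int gW=\lim_{P\to\infty}\frac12\Big(\prod_{2<p\le P}(\mathsf M_p-\mathsf N_p)H\Big)\Big(\frac12\Big).
\end{equation}

We have $\mathsf D_{1/r}-1=-\int_{1/r}^1\mathsf D_v\vartheta\,dv/v$. Thus $\mathsf N_p$ is an integral of the operators $-\mathsf D_a\vartheta$ with $a=p^jv\ge p-1$. The corresponding integral of $1/a$ is
\[
\Big(1-\frac1p\Big)\sum_{j\ge1}p^{-j}\int_{1/r}^1\frac{dv}{v^2}=\frac1{p(p-1)}.
\]
For a set $S$ of $k\ge1$ odd primes, the total dilation is at least $2$, and at least $8$ if $k\ge2$. So \eqref{eq:der} gives
\[
\Big|\prod_{p\in S}\mathsf N_p\,H\Big|\le C_k\prod_{p\in S}\frac1{p(p-1)}\cdot H,
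\qquad C_1=\frac4e,\quad C_k=e\,k!\quad(k\ge2).
\]
Summing over all odd integers greater than $1$ in place of the odd primes shows that $\Sigma:=\sum_{p>2}1/(p(p-1))<1-\log2<0.307$. Hence the sum of the coefficients on the right, over all nonempty $S$, is at most
\[
\frac4e\Sigma+\frac{e\Sigma^2}{1-\Sigma}<0.452+0.370<\frac56.
\]
Each $\mathsf M_p$ preserves inequalities, and $\mathsf M_pH\ge H$ because $H$ is nonincreasing. Expanding the product therefore gives
\[
\prod_{2<p\le P}(\mathsf M_p-\mathsf N_p)H\ge\frac16\prod_{2<p\le P}\mathsf M_p\,H\ge\frac16H.
\]
By \eqref{eq:oplimit}, $\int gW\ge H(1/2)/12\ge H(1)/6=\Psi(u,\theta)/6$. Step 2 completes the proof.
\end{proof}

\section{Probabilistic considerations}\label{sec:prob}

Let $E_2,E_3,\ldots$ be independent exponential variables of mean $1$, and put $m_k=\lfloor E_k/(t\varphi(k))\rfloor$. Write $\bP_t$ for the resulting law of $f=\prod_{k\ge2}\Phi_k^{m_k}$, and $D$ for the degree of $f$. The probability of $f$ is proportional to $e^{-t\deg f}$, so conditioning on $D=n$ gives the uniform law on $\cP_n$.

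The variables $x_k=t(m_k-\bar m_k)$ have mean zero, and
\[
x_k\ge-1/\varphi(k),\qquad\bE|x_k|^j\ll_j\bE(tm_k)^j\ll_j\varphi(k)^{-j}e^{-t\varphi(k)/2}.
\]
Consequently, for fixed $p,j\ge1$,
\begin{equation}\label{eq:moments}
\sum_k\bE\big(t^{p+1}k^pm_k\big)^j\ll t^{j-1}.
\end{equation}
For $p=1,2,4$, put $Z_p=t^{p+1}\sum m_kJ_p(k)$. By \eqref{eq:invert}, Lemma~\ref{lem:mean} and \eqref{eq:moments},
\begin{equation}\label{eq:Z}
\bE Z_p\to p!\,B(p+1),\qquad\bE(Z_p-\bE Z_p)^4\ll t^2\qquad(t\to0).
\end{equation}
From now on, $t=t_n$ is defined by $\bE D=n$. Thus $t\sim\sqrt{B(2)/n}$.

\begin{lemma}\label{lem:llt}
The variance $V$ of $D$ satisfies $V\asymp t^{-3}$. If $n'=n+o(t^{-3/2})$, then $\bP_t(D=n')\sim(2\pi V)^{-1/2}$. This remains true if finitely many fixed $E_k$ are multiplied by positive constants.

Every value of $D$ has probability $O(t^{3/2})$. This bound holds uniformly in $K\ge8$ if the terms with $K\le k<2K$ are omitted from $D$.
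\end{lemma}

\begin{proof}
Each $k\le1/t$ contributes $\gg t^{-2}$ to $V$. The upper bound for $V$ and Lyapunov's condition follow from \eqref{eq:moments}, so $(D-n)/\sqrt V$ tends to a standard normal variable.

The $k$th factor of $\bE e^{i\alpha D}$ has modulus
\[
\Big(1+\frac{\sin^2(\alpha\varphi(k)/2)}{\sinh^2(t\varphi(k)/2)}\Big)^{-1/2}.
\]
This is at most $(1+c\alpha^2/t^2)^{-1/2}$ if $k\le1/\max(t,|\alpha|)$, and also if $k\in\{2,3,4,6\}$ and $|\alpha|\le\pi/2$. Hence the product is at most $\exp(-c\alpha^2t^{-3})$ for $|\alpha|\le t$, at most $\exp(-ct^{-1/4})$ for $t\le|\alpha|\le t^{1/4}$, and $O(t^3)$ for $t^{1/4}\le|\alpha|\le\pi/2$. For $\pi/2\le|\alpha|\le\pi$, the factor $k=2$ is $O(t)$. The factors $k=3,4$ have period $\pi$, and the modulus of their product has integral $O(t)$.

Thus $|\alpha|\ge t$ contributes $O(t^2)$ to the Fourier inversion integral, and dominated convergence handles the rest. The same bounds hold after either modification. Rescaling finitely many $E_k$ changes the mean by $O(1/t)$ and the variance by $O(1/t^2)$, which is negligible.
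\end{proof}

To control the fluctuations near the unit circle, we move the roots slightly outward by putting $\ell_k(z)=\log\Phi_k((1-k^{-4})z)$.

\begin{definition}
A sequence of polynomials $f\in\cP_n$, with degrees $n$ tending to infinity, is \textbf{typical} if the following hold.
\begin{enumerate}[(T1)]
\item For each $k\ge2$, $t\varphi(k)m_k$ tends to a limit $\xi_k\in(0,\infty)$.
\item The following quantity is bounded:
\[
\sum_{K=8,16,32,\ldots}K^{1/4}\max_{|z|\le1}\Big|\sum_{K\le k<2K}x_k\ell_k(z)\Big|+\sum_{k\ge8}\frac{|x_k|}{\sqrt k}.
\]
\item $t^3\sigma^2\to B(3)/6$ and $t^5|\kappa_4|\to B(5)/5$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:couple}
Every sequence of degrees tending to infinity has a subsequence along which uniform elements of $\cP_n$ can be coupled to be almost surely typical. The limits $\xi_k$ are independent exponential variables of mean $1$.
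\end{lemma}

\begin{proof}
Take finitely many $\lambda_k\ge0$. Weighting $\bP_t$ by $\exp(-\sum\lambda_kt\varphi(k)m_k)$ and normalizing amounts to replacing $E_k$ by $E_k/(1+\lambda_k)$. By Lemma~\ref{lem:llt}, the expectation of this weight given $D=n$ therefore has the same limit as its unconditional expectation, namely $\prod(1+\lambda_k)^{-1}$. This gives (T1) in distribution. By \eqref{eq:Z} and $\bP_t(D=n)\asymp t^{3/2}$, (T3) holds in conditional probability.

If $Q\ge0$ depends only on one block $K\le k<2K$ with $K\ge8$, Lemma~\ref{lem:llt} gives $\bE[Q\mid D=n]\ll\bE Q$. Let $Y_K=\sum_{K\le k<2K}x_k\ell_k$. On the closed disk, $\ell_k\ll k^{1/20}$ by \eqref{eq:logPhi}, and $|\ell_k'|\le k^5$. The Marcinkiewicz--Zygmund inequality gives
\[
\big(\bE|Y_K(z)|^{60}\big)^{1/60}\ll K^{1/20}\Big(\sum_{K\le k<2K}\varphi(k)^{-2}\Big)^{1/2}\ll K^{-9/20}.
\]
Using the maximum principle and $K^6$ equally spaced points of the circle, we obtain
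\[
\bE\max_{|z|\le1}|Y_K(z)|\ll K^{6/60-9/20}+K^{-1}\ll K^{-1/3}.
\]
So the quantity in (T2) has bounded conditional expectation. Prokhorov's theorem and Skorokhod's representation theorem, applied jointly to the countably many quantities in (T1)--(T3), give the coupling.
\end{proof}

\section{Analytic considerations}\label{sec:anal}

This section is deterministic. Fix a typical sequence $f$, with $\sigma=\sigma(f)\asymp t^{-3/2}$. For Theorem~\ref{thm:ldp} we must allow a few very large extra factors. Fix $J\ge0$ and $y_1,\ldots,y_J>0$, and let
\begin{equation}\label{eq:h}
h=\Phi_{M_1}\cdots\Phi_{M_J},\qquad M_j\sim2\pi\sigma/y_j,
\end{equation}
where each fixed prime divides every $M_j$ once $n$ is large. For Theorem~\ref{thm:almost} we take $J=0$ and $h=1$. Implied constants may depend on these sequences. Put $L=t\log(fh)$ and
\begin{equation}\label{eq:G}
G(z)=-\log(1-z)+\lim_{i\to\infty}\sum_{2\le k<2^i}\frac{\xi_k-1}{\varphi(k)}\log\Phi_k(z).
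\end{equation}

\subsection{The logarithm of a typical product}

For $0<v<\infty$ let $\Lambda_v(s)=\Lambda(vs)-\Lambda(v)$, and let $\Lambda_\infty(s)=-\log s$.

\begin{lemma}\label{lem:shape}
\begin{enumerate}[(i)]
\item The limit \eqref{eq:G} exists, and $L\to G$, locally uniformly in $|z|<1$.
\item If $u\to0$ and $u/t\to v\in(0,\infty]$, then $L(e^{-us})-L(e^{-u})\to\Lambda_v(s)$ locally uniformly in $\Re s>0$.
\item For each $\delta>0$ there is $u_1>0$ such that, for large $n$, $\delta t\le u\le u_1$ and $|\theta|\le\pi$,
\[
L(e^{-u})-\Re L(e^{-u-i\theta})\ge\frac{c_0}2\min\Big(\frac{\theta^2}{(u+t)^2},1\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=\sum_{k\ge3}x_k\log\Phi_k$. Since $\bar m_1=\bar m_2$, \eqref{eq:invert} gives
\begin{equation}\label{eq:L}
L(z)=t\sum_d\bar e_d\log(1-z^d)-t\bar m_1\log(1-z^2)+tm_2\log(1+z)+Y(z)+t\log h(z).
\end{equation}
Here $t\bar m_1\to1$ and $tm_2\to\xi_2$. On $|z|\le e^{-u}$ the first term is $O(\sqrt{t/u})$, by Lemma~\ref{lem:mean} with $a=1/2$. At $z=e^{-ts}$ it tends to $\Lambda(s)+\log s$, locally uniformly by Vitali's theorem. The last term is $o(1)$ on $|z|\le e^{-\delta t}$ by \eqref{eq:logPhi}.

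It remains to study $Y$. By (T1) and (T2), $\sum_{k\ge3}x_k\ell_k$ converges uniformly on the closed disk to a continuous function, with uniformly small dyadic tails. The rest of $Y$ is $\sum_{k\ge3}x_kd_k$, where
\[
d_k(z)=\log\Phi_k(z)-\ell_k(z)=-\sum_\omega\log\Big(1+k^{-4}\frac{\omega z}{1-\omega z}\Big)
\]
and $\omega$ runs over the primitive $k$th roots of unity. These roots are at least $4/k$ apart, so all but at most one satisfy $|1-\omega z|\ge2/k$.

Write $r=|z|<1$. Call $k\ge3$ \textbf{resonant} at $z$ if $|1-\omega z|<k^{-3}$ for some $\omega$. If $k$ is not resonant, then $d_k(z)\ll1/k$. If $k$ is resonant, then
\begin{equation}\label{eq:res}
1-r<k^{-3},\qquad|1\pm z|\ge2/k-k^{-3}\ge1/k.
\end{equation}
Thus only boundedly many $k$ are resonant on a compact subset of the disk. Moreover, resonance requires $1-r<|1-z|^3$. So no $k$ is resonant at $z=r$, or at the points $e^{-us}$ in (ii) when $n$ is large. By (T2), $\sum_{k>K}|x_k|/k\ll K^{-1/2}$, so in both situations we may pass to the limit term by term. This proves (i). Since each $d_k$ is continuous at $1$, it also shows that $Y(e^{-us})-Y(e^{-u})\to0$, which proves (ii).

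For (iii) we need a bound valid at all $z$. Put $X=|1-z^2|/(1-r^2)\ge1$. If $k$ is resonant, \eqref{eq:res} gives $k^{-4}/(1-r)\le X$. Since $\Re(\omega z/(1-\omega z))>-1/2$, it follows that
\[
-\log(2X)-O(1/k)\le\Re d_k(z)\le O(1/k).
\]
As $x_k\ge-1/\varphi(k)$, we get $x_k\Re d_k(z)\le\log(2X)/\varphi(k)+O(|x_k|/k)$.

If $k<k'$ are both resonant, their roots satisfy $4/(kk')\le|\omega-\omega'|<2k^{-3}$, so $k'>2k^2$. The resonant indices are therefore at least $3,19,723,\ldots$. We have $\varphi(k)\ge8$ for $k\ge19$ and $\varphi(k)\ge\sqrt k$ for $k>6$, so the sum of $1/\varphi(k)$ over resonant $k$ is less than $3/4$. Hence $\Re Y(z)-Y(r)\le\frac34\log X+O(1)$. For $r\le e^{-\delta t}$ and large $n$, \eqref{eq:L} now gives
\begin{equation}\label{eq:global}
L(r)-\Re L(z)\ge tm_2\log\frac{1+r}{|1+z|}+\frac18\log X-O_\delta(1).
\end{equation}

Suppose (iii) fails. Then there are counterexamples with $n\to\infty$, $u\to0$, $u/t\to v\in[\delta,\infty]$ and $|\theta|/u\to y\in[0,\infty]$.

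If $y=\infty$, both main terms in \eqref{eq:global} are nonnegative. The first tends to infinity when $z\to-1$, and the second does so when $z$ stays away from $-1$. This is a contradiction.

If $y<\infty$, divide the inequality in (iii) by $(\theta/u)^2$. By (ii) and convergence of derivatives, the left side tends to $-\Re\Lambda_v(1+iy)/y^2$, interpreted by continuity at $y=0$. This is at least $c_0\min(v^2/(1+v)^2,y^{-2})$. For $v<\infty$ this is Lemma~\ref{lem:key}, and for $v=\infty$ it follows from $c_0\le1/3$. The right side tends to half of that positive number, again a contradiction.
\end{proof}

Call a real power series $A$ on the unit disk \textbf{dominant} if $\Re A(z)\le A(|z|)$ throughout the disk. Define
\[
\xi_*=\inf\{x\ge0:G(z)+(x-\xi_2)\log(1+z)\text{ is dominant}\}.
\]
This threshold depends only on $\xi_3,\xi_4,\ldots$.

\begin{lemma}\label{lem:threshold}
We have $\xi_*<\infty$. If $\xi_2<\xi_*$, then $f\notin\Phi^+$ for large $n$. If $\xi_2>\xi_*$, then $G'(0)>0$, and for each $r_1<1$ and large $n$,
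\[
L(r)-\Re L(re^{i\theta})\gg r\theta^2\qquad(0\le r\le r_1,\ |\theta|\le\pi).
\]
\end{lemma}

\begin{proof}
We use the elementary bounds
\[
\log\frac{1+r}{|1+re^{i\theta}|}\gg r\theta^2,\qquad
|A(r)-\Re A(re^{i\theta})|\le\frac{\theta^2}2\sum_jj^2|a_j|r^j,
\]
the second for any real power series $A=\sum a_jz^j$. By Lemma~\ref{lem:shape}(i) and (iii), $\Re G(z)\le G(|z|)$ for $|z|\ge e^{-u_1}$. On the remaining disk, the two bounds show that adding a large multiple of $\log(1+z)$ makes $G$ dominant. Hence $\xi_*<\infty$.

If $\xi_2<\xi_*$, then $\Re G(z)>G(|z|)$ for some $z$. Therefore $|f(z)|>f(|z|)$ for large $n$, and $f$ has a negative coefficient.

If $\xi_2>\xi_*$, then $G$ is a dominant series plus a positive multiple of $\log(1+z)$. So $G(r)-\Re G(re^{i\theta})\gg r\theta^2$, and letting $r\to0$ gives $G'(0)>0$. The second bound, applied to $L-G$, transfers the estimate to $L$.
\end{proof}

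\subsection{The coefficients of a typical product}

Let $P(s)=\prod_{j\le J}(1+s^2/y_j^2)$ and $p=P(d/dx)N'$. The two-sided Laplace transform of $p$ is $e^{s^2/2}P(s)$. Thus, for all real $v$ and $y$,
\begin{equation}\label{eq:p}
p(y)=\frac{e^{v^2/2-vy}}{2\pi}\int_{\mathbb R}e^{-x^2/2+ix(v-y)}P(v+ix)\,dx.
\end{equation}

\begin{proposition}\label{prop:saddle}
Suppose $\xi_2>\xi_*$ and $p>0$ on $\mathbb R$. Then all coefficients of $fh$ are positive for large $n$, and its standardized law tends to the standardization of the density $p$. If $J=0$, then $f$ is log-concave for large $n$, and there is $c>0$ such that
\begin{equation}\label{eq:minor}
|\phi(x)|\le e^{-x^2/4}+e^{-c/t}\qquad(|x|\le\pi\sigma).
\end{equation}
\end{proposition}

\begin{proof}
Write $fh=\sum a_jz^j$. By palindromicity, it suffices to consider an arbitrary sequence of indices $j\le\frac12\deg(fh)$. We must show that, along a subsequence, $a_j>0$, and also $a_j^2>a_{j-1}a_{j+1}$ if $J=0$.

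If $j$ is constant, then $t^ja_j=[z^j]\exp(L(tz)/t)\to G'(0)^j/j!$, and both claims follow. So assume $j\to\infty$. By continuity there is $u\ge0$ such that $rL'(r)=tj$ at $r=e^{-u}$. Put
\[
\chi(\theta)=e^{ij\theta}\frac{(fh)(re^{-i\theta})}{(fh)(r)},\qquad
q_k=\frac{a_{j+k}r^{j+k}}{(fh)(r)}=\frac1{2\pi}\int_{-\pi}^\pi\chi(\theta)e^{ik\theta}\,d\theta.
\]
Suppose that for some $V\to\infty$ we have
\begin{equation}\label{eq:L1}
\int_{|x|\le\pi\sqrt V}(1+x^2)\big|\chi(x/\sqrt V)-e^{-x^2/2}\big|\,dx\to0.
\end{equation}
Then $\sqrt Vq_0$, $\sqrt Vq_{\pm1}$ and $V^{3/2}(2q_0-q_1-q_{-1})$ all tend to $(2\pi)^{-1/2}$. Hence $q_0>0$ and $q_0^2>q_1q_{-1}$, as required. Passing to a subsequence leaves three cases.

\medskip\noindent\textit{Case 1: $u$ is bounded away from $0$.}
Since $tj=rL'(r)\ll r$, we have $r/t\to\infty$. Let $V=t^{-1}(r\,d/dr)^2L(r)$. Lemmas~\ref{lem:shape}(i) and \ref{lem:threshold} give $V\asymp r/t$ and $|\chi(\theta)|\le e^{-cV\theta^2}$. Taylor's theorem gives $\log\chi(\theta)=-V\theta^2/2+O(V|\theta|^3)$. So \eqref{eq:L1} holds by dominated convergence.

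\medskip\noindent\textit{Case 2: $u\to0$ and $u/t\to v\in(0,\infty]$.}
Lemma~\ref{lem:key} gives $\Lambda_v''(1)>0$. Let $V=\Lambda_v''(1)/(tu^2)$, so that $V\to\infty$ and $V\ll t^{-3}$. Lemma~\ref{lem:shape}(ii) and Taylor's theorem give $\chi(x/\sqrt V)\to e^{-x^2/2}$. Part (iii) of that lemma gives $|\chi(x/\sqrt V)|\le e^{-cx^2}+e^{-c/t}$. Again \eqref{eq:L1} follows.

\medskip\noindent\textit{Case 3: $u=o(t)$ and $\sigma u\to v\in[0,\infty]$.}
Take $V=\sigma^2$ and $\theta=x/\sigma$. By \eqref{eq:R} and the choice of $u$,
\[
\chi(\theta)=\prod_{\tau\in T(fh)}(1+w_\tau)e^{-i\Im w_\tau},\qquad
w_\tau=\frac{2iu\theta-\theta^2}{\tau^2+u^2}.
\]
Split the zeros into $T(f)$, the $J$ numbers $2\pi/M_1,\ldots,2\pi/M_J$, and the remaining multiset $T'$.

For $T(f)$ we have $S_2=\sigma^2/2\asymp t^{-3}$ and $S_4\asymp t^{-5}$. For fixed $x$, it follows that $\sum|w_\tau|^2\le(4u^2\theta^2+\theta^4)S_4\to0$ and $\sum\Re w_\tau\to-x^2/2$. So this part tends to $e^{-x^2/2}$. By \eqref{eq:quartic}, its modulus is at most $e^{-x^2/4}$ for $|\theta|\le\delta t$, where $\delta\le1$ is a sufficiently small constant.

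The $J$ distinguished factors have product $O((1+x^2)^J)$. It tends to
\[
Q_v(x)=e^{-ixP'(v)/P(v)}P(v+ix)/P(v),
\]
where we set $Q_\infty=1$.

Each fixed prime eventually divides every $M_i$. Hence the number of integers in $(1,A]$ coprime to $M_i$ is $o(A)$, uniformly in $A\ge1$. So $T'$ has at most $\eps\sigma y$ elements in $(0,y]$ for every $y$, where $\eps\to0$. Partial summation gives
\[
\sum_{T'}\frac1{\tau^2}\ll\eps^2\sigma^2,\qquad\sum_{T'}\frac u{\tau^2+u^2}\ll\eps\sigma.
\]
Therefore $\sum_{T'}|w_\tau|\ll\eps|x|+\eps^2x^2$. This part tends to $1$, and has modulus at most $\exp(O(\eps(1+x^2)))$.

It remains to treat $\delta t\le|\theta|\le\pi$. Let $u_0=\delta't$ with $0<\delta'\le1$, so that $u\le u_0$ for large $n$. Recall that $|R_{fh}(u+i\theta)|$ increases with $u$, and that $R_{fh}(u)\ge1$. Lemma~\ref{lem:shape}(iii) at $u_0$ gives
\[
\log|\chi(\theta)|\le\log|R_{fh}(u_0+i\theta)|\le-\frac{c_0\delta^2}{8t}+\log R_{fh}(u_0).
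\]
Since $\prod_{a\ge1}(1+(y/2\pi a)^2)\le e^{y/2}$ for $y\ge0$,
\[
\log R_{fh}(u_0)\le S_2u_0^2+\frac{u_0}2\sum_iM_i\ll\frac{\delta'^2}t+t^{-1/2}.
\]
Choosing $\delta'$ small gives $|\chi(\theta)|\le e^{-c/t}$ on this range.

If $J=0$, these estimates prove \eqref{eq:L1}. For general $J$, they show that $2\pi\sigma q_0\to\int e^{-x^2/2}Q_v(x)\,dx$. This limit is positive. That is clear for $v=\infty$, and otherwise follows from \eqref{eq:p} with $y=v+P'(v)/P(v)$.

\medskip
Finally, apply the estimates of Case 3 with $u=0$ to $R_{fh}(i\theta)$. They give \eqref{eq:minor} and $R_{fh}(ix/\sigma)\to e^{-x^2/2}P(ix)$. They also give $\sigma(fh)^2/\sigma^2\to1+2\sum y_i^{-2}$, which is the variance of $p$. This identifies the limit law.
\end{proof}

\section{CGF monoids, large deviations, and open problems}\label{sec:monoid}

\subsection{Almost all CGFs}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
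Let the $\xi_k$ be independent exponential variables of mean $1$. By Lemmas~\ref{lem:couple} and \ref{lem:threshold}, $\xi_*$ is almost surely finite. It is independent of $\xi_2$, so $\bP(\xi_2=\xi_*)=0$. Define
\begin{equation}\label{eq:rho}
\varrho=\bP(G\text{ is dominant})=\bP(\xi_2>\xi_*)=\bE e^{-\xi_*}>0.
\end{equation}
The number $G'(0)$ is $-\xi_6/2$ plus a variable independent of $\xi_6$. It is therefore negative with positive probability, and so $\varrho<1$.

Consider any coupling from Lemma~\ref{lem:couple}. By Lemma~\ref{lem:threshold} and Proposition~\ref{prop:saddle}, the indicators of $f\in\Phi^+$ and of $f\in\Phi^{\rm lcc}$ both tend almost surely to the indicator of $\xi_2>\xi_*$. Every sequence of degrees has a subsequence with such a coupling, so the first three relations in \eqref{eq:count} follow. For the last, use $|\Phi_n^\pm|=\sum_{i=0}^n|\cP_{n-i}|$ and
\begin{equation}\label{eq:ratio}
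\frac{|\cP_{n-i}|}{|\cP_n|}=e^{-ti}\,\frac{\bP_t(D=n-i)}{\bP_t(D=n)}.
\end{equation}
By Lemma~\ref{lem:llt}, the last fraction is bounded, and tends to $1$ uniformly for $i\le t^{-5/4}$. Hence $|\Phi_n^\pm|\sim|\cP_n|/t$.

Now take a typical sequence with $\xi_2>\xi_*$. By (T3), $\eta/24\sim\lambda/\sqrt n$ and $1/\sigma=o(\eta)$. Use Lemma~\ref{lem:cf} and dominated convergence for $|x|\le2/\sqrt\eta$, and use \eqref{eq:minor} for larger $x$. This gives
\[
\int_{|x|\le\pi\sigma}\Big(1+\frac1{|x|}\Big)\Big|\phi(x)-e^{-x^2/2}\Big(1-\frac{\eta x^4}{24}\Big)\Big|\,dx=o(\eta).
\]
Fourier inversion gives \eqref{eq:local}, and Esseen's inequality with $T=\pi\sigma$ gives \eqref{eq:edge}. By the coupling, $\sqrt n$ times the two uniform errors tends to $0$ in probability on $\Phi_n^+$, as required.
\end{proof}

\subsection{The exceptional CGFs}

Put $\sigma_n^2=B(3)/(6t^3)$. The constant $C_*$ was chosen so that
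\begin{equation}\label{eq:speed}
\frac{2\pi e^{-\gamma}t\sigma_n}{\log\log n}\sim C_*b_n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
\textit{Upper bound.} Fix $0<\eps<1$. Let $k_0=t^{-5/4}$, and define
\[
\widetilde\sigma^2=\frac1{12}\sum_{k\le k_0}m_kJ_2(k),\qquad
\mathcal C=t\sum_{k>k_0}m_k\varphi(k).
\]
For $k>k_0$ we have $t\varphi(k)\gg k^{1/6}$. So, under $\bP_t$,
\[
\bE\widetilde\sigma^2\sim\sigma_n^2,\qquad
\bE e^{(1-\eps)\mathcal C}=\prod_{k>k_0}\frac{1-e^{-t\varphi(k)}}{1-e^{-\eps t\varphi(k)}}\to1.
\]
A sum of independent nonnegative variables $X_k$ falls at least $a$ below its mean with probability at most $\exp(-a^2/(2\sum\bE X_k^2))$. This follows from $e^{-x}\le1-x+x^2/2$ for $x\ge0$. Together with \eqref{eq:moments}, it shows that the condition
\begin{equation}\label{eq:bulk}
\widetilde\sigma\ge(1-\eps)\sigma_n
\end{equation}
fails with probability at most $e^{-c_\eps/t}$. By Theorem~\ref{thm:almost}, $\bP_t(\Phi_n^+)\asymp t^{3/2}=e^{-o(b_n)}$. Hence, for fixed $a\ge0$, the proportion of $\Phi_n^+$ that violates \eqref{eq:bulk} or has $\mathcal C\ge ab_n$ is at most
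\begin{equation}\label{eq:cost}
\exp\big(-(1-\eps)ab_n+o(b_n)\big).
\end{equation}

We claim that if a sequence of CGFs satisfies \eqref{eq:bulk} and its standardized laws tend to $\nu$, then
\begin{equation}\label{eq:claim}
\liminf\mathcal C/b_n\ge(1-\eps)I(\nu).
\end{equation}
List the numbers $\sigma\tau$, $\tau\in T(f)$, in increasing order. Their inverse squares sum to $1/2$, so the $j$th is at least $\sqrt{2j}$. Pass to a subsequence attaining the lower limit, on which the $j$th tends to some $z_j\le\infty$ for every $j$. The inverse fourth powers beyond the $J$th sum to $O(1/J)$. Therefore $\nu$ has the form \eqref{eq:LP} with $v\ge0$, as in \cite{HZ}. If all $z_j$ are infinite, then $I(\nu)=0$ and there is nothing to prove.

The standardized zeros of the factors with $k\le k_0$ are at least $2\pi\sigma/k_0\to\infty$. So if $z_J<\infty$, the first $J$ zeros come from factors with $k>k_0$. In particular $\limsup\widetilde\sigma^2/\sigma^2\le v$, and hence
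\begin{equation}\label{eq:sigma}
\liminf\sigma/\sigma_n\ge(1-\eps)/\sqrt v.
\end{equation}

One copy of $\Phi_k$ supplies those of the first $J$ zeros of the form $2\pi\sigma a/k$, for $a$ in a set $A$ of at most $J$ integers coprime to $k$. Fix $y$, and let $\Pi$ be the product of $(1-1/p)^{-1}$ over the primes $p\le y$ not dividing $k$. Then $\sum_{a\in A}1/a\le(1+J/y)\Pi$. Apply the last estimate of \eqref{eq:phi} to $k$ times the product of these primes. This gives $\varphi(k)\ge(e^{-\gamma}-o(1))k\Pi/\log\log k$. Since $k_0<k\le2n^2$ and $y$ is arbitrary,
\[
\varphi(k)\ge\frac{e^{-\gamma}-o(1)}{\log\log n}\sum_{a\in A}\frac ka.
\]
Summing over the factors gives
\[
\mathcal C\ge(1-o(1))\frac{2\pi e^{-\gamma}t\sigma}{\log\log n}\sum_{j\le J}\frac1{z_j}.
\]
Now \eqref{eq:speed} and \eqref{eq:sigma} prove \eqref{eq:claim}, including the case $v=0$.

Laws of mean $0$ and variance $1$ form a tight family. Hence, if $a<(1-\eps)\inf_{\overline{\mathcal A}}I$ and $n$ is large, \eqref{eq:claim} shows that every $f\in\Phi_n^+$ with law in $\mathcal A$ either violates \eqref{eq:bulk} or has $\mathcal C\ge ab_n$. Apply \eqref{eq:cost} and let $\eps\to0$.

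\medskip\noindent\textit{Lower bound.} Let $\nu\in\mathcal A^\circ$ have $I(\nu)<\infty$. We first approximate $\nu$ by a law to which Proposition~\ref{prop:saddle} applies.

Convolve $\nu$ with a centered normal law of small variance $\eps$, and divide the resulting variable by $\sqrt{v+\eps}$. This gives a strictly positive density $p_\infty$ with Laplace transform $e^{s^2/2}P_\infty(s)$, where
\[
P_J(s)=\prod_{j\le J}(1+s^2/y_j^2),\qquad y_j=z_j\sqrt{v+\eps}.
\]
For small $\eps$, its standardization lies in $\mathcal A^\circ$. Let $p_J$ correspond to $P_J$. By \eqref{eq:p}, $p_J(y)$ has the sign of
\[
A_J(y)=\int e^{-x^2/2}\frac{P_J(y+ix)}{P_J(y)}\,dx.
\]
The $j$th factor of the quotient differs from $1$ by at most $|x|/y_j+x^2/y_j^2$, uniformly in $y$. Since $\sum1/y_j<\infty$, the quotients are at most $e^{O(|x|)}$, the formula also applies to $J=\infty$, and $A_J\to A_\infty$ uniformly on $\mathbb R$. The function $A_\infty$ is continuous and positive, and tends to $\sqrt{2\pi}$ at $\pm\infty$. We may therefore fix a finite $J$ such that $p_J>0$ and the standardization of $p_J$ lies in $\mathcal A^\circ$. Note that $C_*\sum_{j\le J}1/y_j\le I(\nu)$.

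The product of the primes up to $\frac12\log n$ is at most $4^{(\log n)/2}=o(\sigma_n)$. Choose multiples $M_j\sim2\pi\sigma_n/y_j$ of this product, and define $h$ by \eqref{eq:h}. By \eqref{eq:phi} and \eqref{eq:speed},
\[
t\deg h\le(I(\nu)+o(1))b_n.
\]
In particular, $n'=n-\deg h$ equals $n+o(t^{-3/2})$, and $t_{n'}\sim t_n$. By Lemma~\ref{lem:couple} and Proposition~\ref{prop:saddle}, at least $(\varrho-o(1))|\cP_{n'}|$ polynomials $f\in\cP_{n'}$ give a CGF $fh$ with standardized law in $\mathcal A$. The map $f\mapsto fh$ is injective. So \eqref{eq:count}, \eqref{eq:ratio} and Lemma~\ref{lem:llt} give
\[
\pi_n(\mathcal A)\ge(1-o(1))e^{-t\deg h}\ge\exp\big(-(I(\nu)+o(1))b_n\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exc}]
The laws with fourth moment at most $3-\delta$ form a closed set. For such a law of the form \eqref{eq:LP}, we have $12\sum z_j^{-4}\ge\delta$. Put $w_0=(\delta/12)^{1/4}$. Then $\sum1/z_j\ge w_0$ and $v\le1-2w_0^2$, so $I\ge C_*(w_0^{-2}-2)^{-1/2}$. This gives the upper bound.

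For the lower bound, take $w_0<w<1/\sqrt3$ and $v=1-2w^2$. Then $e^{-vx^2/2}(1-w^2x^2)$ is the Fourier transform of the normal density of variance $v$ multiplied by $1-w^2/v+w^2y^2/v^2$, which is positive. This law has $I=C_*(w^{-2}-2)^{-1/2}$ and fourth moment less than $3-\delta$. Convergence in distribution of standardized CGFs implies convergence of all moments \cite[\S5.1]{BS}. So all standardized CGF laws in some neighborhood of it have $\eta>\delta$. Apply Theorem~\ref{thm:ldp} and let $w\to w_0$.

The statement about $\Delta$ now follows from Theorem~\ref{thm:every}(ii).
\end{proof}

\subsection{Open problems}

We do not know a closed form for $\varrho$, and our argument gives no rate of convergence in \eqref{eq:count}.

\begin{problem}
Compute the constant \eqref{eq:rho}, and find the order of magnitude of $1-|\Phi_n^{\rm lcc}|/|\Phi_n^+|$.
\end{problem}

\begin{problem}
Determine the asymptotic proportions of $\Phi_n^+$ that lie in the Gale and HSOP monoids of \cite{BS}.
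\end{problem}

\end{document}
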